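\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\F}{\mathbb F}
\newcommand{\T}{\mathbb T}
\newcommand{\cO}{\mathcal O}
\newcommand{\cH}{\mathcal H}
\newcommand{\pH}{{}^p\mathcal H}
\newcommand{\ptau}{{}^p\tau}
\newcommand{\ctr}{\mathbin{\lrcorner}}
\DeclareMathOperator{\IC}{IC}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\codim}{codim}

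\title[Lagrangian fibrations with modular coefficients]{Hard Lefschetz and the decomposition theorem for Lagrangian fibrations with modular and integral coefficients}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine the fields of coefficients over which a Lagrangian fibration $f\colon X\to B$ of relative dimension $n$ satisfies the relative hard Lefschetz theorem: it holds for a class $\eta\in H^2(X,k)$ exactly when $\eta^n$ is non-zero on a smooth fiber. The singular fibers are arbitrary. If $\eta$ is integral, of degree $N\neq0$ on the fibers, then $Rf_*\Z[1/N]$ splits into shifted torsion-free perverse sheaves. For $\ell\nmid N$, the decomposition theorem modulo $\ell$ is equivalent to a rank condition on the intersection forms of the fibers. We deduce integral forms of the support theorem for fibrations with irreducible fibers and for the twisted Hitchin fibration.
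\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Let $f\colon X\to B$ be a Lagrangian fibration of relative dimension $n\ge1$. This means that $X$ is a connected complex manifold of dimension $2n$ with a holomorphic symplectic form $\sigma$, that $f$ is a holomorphic map onto a complex manifold which is projective locally on $B$, and that the fibers are connected with Lagrangian irreducible components. It is enough to ask that the general fiber be Lagrangian \cite{Mat00}. Examples are the Hitchin fibration in coprime rank and degree, and the Lagrangian fibrations of compact hyper-K\"ahler manifolds over smooth bases \cite{Cam}.

For a ring of coefficients $R$, we put
\[ K_R:=Rf_*R_X[\dim X],\qquad P_i(R):=\pH^i(K_R). \]
Cup product with a class $\eta\in H^2(X,R)$ is a morphism $K_R\to K_R[2]$.

\begin{definition}
The class $\eta$ satisfies \emph{relative hard Lefschetz} if $\eta^i\colon P_{-i}(R)\to P_i(R)$ is an isomorphism for all $i\ge0$.
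\end{definition}

Over $\Q$, relatively ample classes have this property, and the $P_i(\Q)$ are direct sums of intersection complexes \cite{BBD,Sai}. Both statements can fail over $\F_\ell$, and the problem is to find the primes for which they hold. For an algebraic map only finitely many primes are bad, but in general they are hard to control. For resolutions of Schubert varieties they can grow exponentially with the rank \cite{Wil}, and even the invariant cycle theorem for semistable families fails over $\Z$ \cite{AGZ}. Juteau, Mautner and Williamson \cite{JMW} gave an answer for semismall maps and for even resolutions, in terms of intersection forms. For Lagrangian fibrations, the structure of $K_R$ is described by Ng\^o's support theorem \cite{Ngo}, which de Cataldo, Kim and Schnell \cite{dCKS} recently extended to arbitrary singular fibers. These descriptions require coefficients of characteristic zero.

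We show that for a Lagrangian fibration the only obstruction to relative hard Lefschetz is the one visible on a smooth fiber.

\begin{theorem}\label{t:main}
Let $f\colon X\to B$ be a Lagrangian fibration of relative dimension $n$, let $k$ be any field, and let $\eta\in H^2(X,k)$. Then $\eta$ satisfies relative hard Lefschetz if and only if $\int_{X_b}\eta^n\neq0$ for a smooth fiber $X_b$. In this case $K_k\simeq\bigoplus_iP_i(k)[-i]$.
\end{theorem}

For a polarization of type $(d_1,\dots,d_n)$, the bad primes are thus exactly the divisors of $n!\,d_1\cdots d_n$. For instance, the Hitchin fibration of a curve of genus $g\ge2$, in rank $m$ and coprime degree, has $n=m^2(g-1)+1$. Its determinant line bundle (see Section~\ref{s:integral}) satisfies relative hard Lefschetz over $\F_\ell$ if and only if $\ell>n$.

The decomposition into intersection complexes does depend on the singular fibers. Stratify $f$ as in Section~\ref{s:pairing}. Let $S\subset B$ be a stratum of codimension $c$, let $V$ be a small ball of dimension $c$ transverse to $S$ at a point $z$, and put $Y=f^{-1}(V)$. Each irreducible component $C_a$ of $X_z$ has a class $[C_a]\in H^{2c}_c(Y,\Z)$, and we define a bilinear form on $H_{2n}(X_z)$ by
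\begin{equation}\label{e:q}
q_S(C_a,C_{a'}):=\int_Y\eta^{n-c}\,[C_a]\,[C_{a'}].
\end{equation}
Up to isomorphism, it does not depend on $z\in S$.

\begin{theorem}\label{t:integral}
Let $f$ be a Lagrangian fibration and $\eta\in H^2(X,\Z)$. Assume that $N:=\int_{X_b}\eta^n$ is non-zero, and put $R=\Z[1/N]$.
\begin{enumerate}
\item The perverse sheaves $P_i(R)$ are torsion-free, $\eta$ satisfies relative hard Lefschetz over $R$, and $K_R\simeq\bigoplus_iP_i(R)[-i]$.
\item Let $\ell\nmid N$ be a prime. All the $P_i(\F_\ell)$ are direct sums of intersection complexes of local systems if and only if, for every stratum $S$, the form $q_S$ has the same rank over $\F_\ell$ as over $\Q$.
\end{enumerate}
\end{theorem}

For example, a fiber of type $I_m$ in an elliptic surface violates the rank condition exactly when $\ell$ divides $m$. Write $\cH_R$ for the local system $R^1f_*R$ over the smooth locus of $f$.

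\begin{corollary}\label{c:irreducible}
In the situation of Theorem~\ref{t:integral}, assume that the fibers of $f$ are irreducible or, more generally, that all summands of $K_\Q$ have dense support. Then
\begin{equation}\label{e:full}
K_R\simeq\bigoplus_{i=-n}^{n}\IC\bigl(\Lambda^{n+i}\cH_R\bigr)[-i].
\end{equation}
\end{corollary}

The method also applies to some fibrations that are not Lagrangian. It gives the following integral form of the support theorem of Chaudouard and Laumon \cite{CL}.

\begin{theorem}\label{t:hitchin}
Let $\Sigma$ be a smooth projective complex curve of genus $g\ge2$ and $D$ an effective divisor of degree $>2g-2$. Let $f\colon X\to B$ be the Hitchin fibration for stable $D$-twisted Higgs bundles of coprime rank and degree, and let $n$ be its relative dimension. Then, over $R=\Z[1/n!]$, the determinant line bundle satisfies relative hard Lefschetz and \eqref{e:full} holds.
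\end{theorem}

\begin{remark}
We do not claim that the local systems above are semisimple modulo $\ell$. For $\ell\mid N$, the class $\eta$ fails relative hard Lefschetz, but we do not decide whether $K_{\F_\ell}$ decomposes.
\end{remark}

\subsection*{Idea of the proof of Theorem~\ref{t:main}}
Near a point of a stratum $S$, the monodromy invariant cycles of a smooth fiber generate a compact torus which acts on the fibration. The class $\eta$ induces an alternating pairing on the first homology of this torus. If the pairing has rank at least $2\dim S$, we can factor an exterior algebra out of $K_k$. This is a form of the freeness property in \cite[Section~7]{Ngo}. The remaining factor satisfies the same stalk estimates as the direct image under a semismall map. We show that these estimates alone force hard Lefschetz to extend across $S$, in any characteristic.

It remains to bound the rank of the pairing. Over $\Q$ and for an ample class, the bound expresses two known facts: Lagrangian fibrations are $\delta$-regular (see \cite{dCKS}), and the first Chern class of an ample line bundle polarizes the abelian part of a commutative group, as shown by Ancona and Fr\u{a}\c{t}il\u{a} \cite{AF}. The difficulty is that the rank could drop modulo $\ell$. To exclude this, we prove that the invariants of the whole local monodromy group are the invariants of a single element, the monodromy along a general line. The question then becomes one about a quasi-unipotent integral matrix.

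\subsection*{Organization of the paper}
Section~\ref{s:pairing} defines the pairing and splits off the exterior algebra. Section~\ref{s:point} extends hard Lefschetz across a stratum. These two sections do not use the symplectic form, which enters in Section~\ref{s:monodromy}. Theorem~\ref{t:main} is proved in Section~\ref{s:proof}, and the other statements in Section~\ref{s:integral}.

\section{The pairing attached to a torus action}\label{s:pairing}

Let $\T$ be a compact torus acting continuously on a connected manifold $Y$, and let $\eta\in H^2(Y,R)$. The pullback of $\eta$ along an orbit map $o\colon\T\to Y$ does not depend on the orbit. We regard it as an alternating form $\eta_\T$ on $H_1(\T,R)$.

Let $E_r$ be the exterior algebra over $R$ on generators $e_1,e_1',\dots,e_r,e_r'$ of degree one, shifted so as to lie in degrees $-r,\dots,r$. Let $\theta$ be multiplication by $\sum_je_je_j'$. The next statement is proved by a Leray--Hirsch argument of the kind used by Blanchard \cite{Bla}.

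\begin{proposition}\label{p:split}
Let $R$ be a field or $\Z_{(\ell)}$, and let $h\colon Y\to V$ be a proper $\T$-invariant map to a manifold. Assume that $\dim\T=2r$, that $\eta_\T$ is perfect, and that all elements of $H^1(Y,R)$ have square zero. Then there are a complex $K'$ on $V$, a morphism $\eta'\colon K'\to K'[2]$ and an isomorphism
\[ Rh_*R\simeq E_r\otimes K' \]
under which $\eta$ becomes $\theta\otimes1+1\otimes\eta'$.
\end{proposition}

\begin{proof}
Pull $\eta$ back along the action $\T\times Y\to Y$. Its K\"unneth component of type $(1,1)$ is a map $H_1(\T,R)\to H^1(Y,R)$, whose composite with $o^*$ is contraction with $\eta_\T$, up to sign. Hence $o^*\colon H^1(Y,R)\to H^1(\T,R)$ is surjective. Choose $e_j,e_j'\in H^1(Y,R)$ whose pullbacks form a basis in which $\eta_\T=\sum e_je_j'$.

Let $q\colon Y\to\overline Y=Y/\T$ be the quotient map. An orbit is a torus of dimension at most $2r$ whose $H^1$ surjects onto $H^1(\T,R)$. So it has dimension $2r$, and the $e_j,e_j'$ restrict to a basis of its $H^1$. By proper base change, the monomials in these classes define an isomorphism
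\begin{equation}\label{e:LH}
E_r[-r]\otimes R_{\overline Y}\xrightarrow{\ \sim\ }Rq_*R_Y.
\end{equation}
In particular, we can write
\[ \eta=\sum_j\bigl(e_je_j'+e_ju_j+u_j'e_j'\bigr)+\eta''=\sum_j(e_j+u_j')(e_j'+u_j)+\eta', \]
where $u_j,u_j',\eta''$ and $\eta'=\eta''-\sum u_j'u_j$ come from $\overline Y$. Replace $e_j,e_j'$ by $e_j+u_j'$ and $e_j'+u_j$. This does not change their restrictions to orbits, so they again give an isomorphism \eqref{e:LH}, and now $\eta=\sum e_je_j'+\eta'$. Push \eqref{e:LH} forward along $\bar h\colon\overline Y\to V$, and take $K'=R\bar h_*R[-r]$.
\end{proof}

Until the end of Section~\ref{s:point}, we let $f\colon X\to B$ be any proper holomorphic map between connected complex manifolds, with connected fibers of pure dimension $n$. We keep the notation $K_R$ and $P_i(R)$, and write $X_U=f^{-1}(U)$. We define $q_S$ by \eqref{e:q} if $c\le n$, and put $q_S=0$ otherwise.

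Fix Whitney stratifications of $X$ and $B$, with connected strata, such that $f$ maps each stratum submersively onto a stratum \cite[Part~I, Chapter~1]{GM}. The complexes $K_R$ are constructible for the stratification of $B$. Let $V$ be a small ball transverse at $z$ to a stratum $S$ of codimension $c$, with $\dim V=c$, and let $\iota\colon\{z\}\to V$ be the inclusion. Then $Y=f^{-1}(V)$ is a connected manifold of dimension $n+c$, and $V\setminus\{z\}$ only meets strata of smaller codimension. On complexes constructible for the stratification, the functor $(-)|_V[-\dim S]$ is perverse $t$-exact, and it turns restriction and corestriction to $S$ into $\iota^*$ and $\iota^!$.

\begin{definition}\label{d:regular}
Let $k$ be a field. A class $\eta\in H^2(X,k)$ is \emph{$\delta$-regular} if $n!\ne0$ in $k$ and if every stratum $S$ contains a point $z$ with the following property. There are a connected neighborhood $U$ of $z$ and an action of a compact torus $\T$ on $X_U$, preserving the fibers, such that
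\[ \rk\eta_\T\ge2(n-\codim S). \]
\end{definition}

\begin{proposition}\label{p:slice}
Let $R$ be a field or $\Z_{(\ell)}$, and let $\eta\in H^2(X,R)$ be $\delta$-regular over the residue field. Let $S$ be a stratum of codimension $c$, let $z\in S$ be as in Definition~\ref{d:regular}, and put $r=\max(n-c,0)$. Then there is an isomorphism
\[ K_R|_V[-\dim S]\simeq E_r\otimes K' \]
taking $\eta$ to $\theta\otimes1+1\otimes\eta'$, and the following hold.
\begin{enumerate}
\item We have $H^j(\iota^*K')=0$ for $j>0$ and $H^j(\iota^!K')=0$ for $j<0$.
\item If $c\le n$, the natural map $H^0(\iota^!K')\to H^0(\iota^*K')$ is identified with $q_S/r!\colon H_{2n}(X_z,R)\to H^{2n}(X_z,R)$. If $c>n$, both groups vanish.
\end{enumerate}
Both assertions remain true for $K'\otimes^L_RF$, where $F$ is the residue field or the fraction field of $R$.
\end{proposition}

\begin{proof}
For $r=0$ the isomorphism is tautological, so let $r>0$. An alternating matrix of rank at least $2r$ has an invertible principal submatrix of size $2r$. We may therefore replace $\T$ by a subtorus of dimension $2r$ on which $\eta_\T$ is perfect. If $2$ is invertible in $R$, classes of degree one have square zero. Otherwise $n=1$ and $c=0$, so $Y$ is a compact Riemann surface and the same is true. Now apply Proposition~\ref{p:split} to $Y\to V$ and shift by $n+c$. The complex $K'$ is constructible, since it is a direct summand of a constructible complex.

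The stalk and the costalk of $Rf_*R_Y[n+c]$ at $z$ have cohomology
\[ H^{j+n+c}(X_z,R)\qquad\text{and}\qquad H_{n+c-j}(X_z,R) \]
in degree $j$. These vanish for $j>n-c$ and for $j<c-n$, respectively. Since $E_r$ is free, of rank one in the extreme degrees $\pm r$, we obtain (1), the case $c>n$ of (2), and the identification of the two groups when $c\le n$.

In the latter case, $q_S$ is the natural map from the costalk in degree $-r$ to the stalk, followed by $\eta^r$. As $\eta'$ kills $H^0(\iota^*K')$, only $\theta^r$ contributes to $\eta^r$. It maps the bottom generator of $E_r$ to $r!$ times the top one. This proves (2). The same reasoning applies after tensoring the isomorphism with $F$.
\end{proof}

\section{Hard Lefschetz across a point}\label{s:point}

In this section the coefficients are in a field $k$. A bounded graded object $P$ of a $k$-linear abelian category, with an endomorphism $\eta$ of degree two, is called \emph{Lefschetz} if $\eta^i\colon P_{-i}\to P_i$ is an isomorphism for all $i\geq 0$. A bounded constructible complex $K$ with a morphism $\eta\colon K\to K[2]$ is called Lefschetz if $\bigoplus_i\pH^i(K)$ is. In that case $K\simeq\bigoplus_i\pH^i(K)[-i]$ by Deligne's criterion \cite{Del}. This criterion is valid for any bounded $t$-structure, hence for any coefficients.

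\begin{lemma}\label{l:tensor}
Assume that $n!\neq0$ in $k$ and that $E_r\otimes P$ lies in degrees $-n,\dots,n$. Then $(E_r\otimes P,\theta+\eta)$ is Lefschetz if and only if $(P,\eta)$ is.
\end{lemma}

\begin{proof}
As $E_r=E_1^{\otimes r}$, we may assume that $r=1$. Put $J_s=k[\eta]/(\eta^{s+1})$, placed in degrees $-s,\dots,s$. Then $E_1=J_0^{\oplus2}\oplus J_1$, so $P$ is a direct summand of $E_1\otimes P$. This gives one implication.

Conversely, if $P$ is Lefschetz, its primitive decomposition writes it as a sum of objects $J_s\otimes Q_s$ with $s\le n-1$ and $Q_s$ in degree zero. It suffices to treat $J_1\otimes J_s=k[\theta,\eta]/(\theta^2,\eta^{s+1})$. In the lowest degree we have $(\theta+\eta)^{s+1}=(s+1)\theta\eta^s\neq0$. For $t\ge1$ and $i=s+1-2t\ge0$, the operator $(\theta+\eta)^i$ sends the basis $\eta^t,\theta\eta^{t-1}$ of the part of degree $-i$ to
\[ \eta^{t+i}+i\,\theta\eta^{t+i-1},\qquad\theta\eta^{t+i-1}, \]
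which is a basis of the part of degree $i$.
\end{proof}

\begin{proposition}\label{p:point}
Let $V$ be a ball with center $z$, and let $K$ be a bounded constructible complex on $V$ with a morphism $\eta\colon K\to K[2]$. Assume that $K$ is Lefschetz on $V\setminus\{z\}$, that $H^m(\iota^*K)=0$ for $m>0$, and that $H^m(\iota^!K)=0$ for $m<0$. Then $K$ is Lefschetz on $V$. Moreover, for $i\neq0$,
\[ H^0(\iota^*\,\pH^iK)=H^0(\iota^!\,\pH^iK)=0; \]
that is, $\pH^iK$ has no non-zero quotient or subobject supported at $z$.
\end{proposition}

\begin{proof}
Fix $i>0$. It is enough to prove that $H^0(\iota^*\,\pH^iK)=0$. Indeed, the hypotheses are stable under Verdier duality, so we also get $H^0(\iota^!\,\pH^{-i}K)=0$. The kernel and the cokernel of $\eta^i\colon\pH^{-i}K\to\pH^iK$ are supported at $z$, so they vanish. The two remaining vanishings follow from this isomorphism.

Since $\iota^*\,\ptau_{<i}K$ lies in degrees $<i$, we have $H^0(\iota^*\,\pH^iK)=H^i(\iota^*\,\ptau_{\le i}K)$. This group sits in an exact sequence
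\[ H^{i-1}(\iota^*K)\xrightarrow{\ \varphi\ }H^{i-1}(\iota^*\,\ptau_{>i}K)\longrightarrow H^i(\iota^*\,\ptau_{\le i}K)\longrightarrow H^i(\iota^*K)=0. \]
So we must show that $\varphi$ is surjective.

Let $j$ be the inclusion of $V\setminus\{z\}$, and put $M^m=H^m(\iota^*Rj_*j^*K)$. Filter $M^m$ by the images $F_sM^m$ of the groups $H^m(\iota^*Rj_*j^*\,\ptau_{\le s}K)$. By Deligne's criterion, $j^*K$ is the sum of its shifted perverse cohomology sheaves, so
\[ \Gr^F_sM^m=H^{m-s}(\iota^*Rj_*j^*\,\pH^sK). \]
It follows that $\eta^s\colon\Gr^F_{-s}M^{m-2s}\to\Gr^F_sM^m$ is bijective for $s\ge0$. Next, $\iota^!\,\ptau_{>i}K$ lies in degrees $>i$. Hence the target of $\varphi$ is
\[ H^{i-1}(\iota^*Rj_*j^*\,\ptau_{>i}K)=M^{i-1}/F_iM^{i-1}. \]

Let $s>i$. Every element of $\Gr^F_sM^{i-1}$ is represented by $\eta^sx$ for some $x\in F_{-s}M^{i-1-2s}$. The hypothesis on $\iota^!K$ shows that $H^m(\iota^*K)\to M^m$ is surjective for $m\le-2$, and $i-1-2s\le-2$. So $x$ comes from $H^*(\iota^*K)$, and then so does $\eta^sx$. Descending induction on $s$ shows that $\varphi$ is surjective.
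\end{proof}

\begin{theorem}\label{t:regular}
A $\delta$-regular class $\eta\in H^2(X,k)$ satisfies relative hard Lefschetz.
\end{theorem}

\begin{proof}
We prove that the kernel and the cokernel of $\eta^i\colon P_{-i}(k)\to P_i(k)$ vanish along each stratum $S$, by induction on its codimension. By the induction hypothesis, they are shifted local systems on $S$ in a neighborhood of $S$. It is thus enough to check their vanishing on one transverse ball $V$, which we choose as in Proposition~\ref{p:slice}.

The perverse cohomology of $K_k|_V[-\dim S]=E_r\otimes K'$ lies in degrees $-n,\dots,n$, because the fibers have dimension $n$. This complex is Lefschetz on $V\setminus\{z\}$ by induction, hence so is $K'$ by Lemma~\ref{l:tensor}. (For the open stratum, $V\setminus\{z\}$ is empty.) By Proposition~\ref{p:point}, the complex $K'$ is Lefschetz on $V$. By Lemma~\ref{l:tensor} again, so is $E_r\otimes K'$.
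\end{proof}

\section{Local monodromy of Lagrangian fibrations}\label{s:monodromy}

We return to a Lagrangian fibration. The statements of this section are local on $B$. We may therefore fix a K\"ahler form $\omega$ on $X$ representing the first Chern class of a relatively ample line bundle. Let $B^\circ$ be the set of regular values of $f$. Singular fibers are given their reduced structure.

A holomorphic one-form $\alpha$ on an open set $U\subset B$ defines a holomorphic vector field $v_\alpha$ on $X_U$ by $v_\alpha\ctr\sigma=f^*\alpha$. These vector fields are complete, they commute, and their flows preserve the fibers; see \cite[Section~2]{dCKS}. For $b\in B^\circ$, they make $X_b$ a torsor under $T_b^*B/\Gamma_b$, where $\Gamma_b=H_1(X_b,\Z)$. A flat section $\gamma$ of $\Gamma\otimes\R$ over an open subset of $B^\circ$ thus defines a holomorphic one-form $\alpha_\gamma$. The contraction $\gamma\mapsto\gamma\ctr\omega$ is an isomorphism $\Gamma_b\otimes\Q\simeq H^1(X_b,\Q)$, compatible with monodromy.

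We will use the following pointwise identity, for a one-form $\phi$ and a tangent vector $v$ on a complex submanifold of dimension $n$:
\begin{equation}\label{e:contraction}
n\,\phi\wedge(v\ctr\omega)\wedge\omega^{n-1}=\phi(v)\,\omega^n.
\end{equation}
Note also that $\sigma$ pulls back to zero on any manifold that maps into a fiber, since subvarieties of a Lagrangian variety are isotropic.

\begin{lemma}\label{l:picard}
Let $h\colon F\to Y$ be a morphism of reduced complex projective schemes, and let $A$ be the image of $h^*\colon\Pic^0(Y)\to\Pic^0(F)$. Then $\Lie A=h^*H^1(Y,\cO)$ and, inside $H^1(F,\cO)$,
\[ H_1(A,\Q)=h^*H^1(Y,\Q)=H^1(F,\Q)\cap h^*H^1(Y,\cO). \]
\end{lemma}

\begin{proof}
By the exponential sequence, $\Pic^0(Y)=H^1(Y,\cO)/H^1(Y,\Z)$, and similarly for $F$. As $h^*$ is a homomorphism of algebraic groups, $A$ is a closed subgroup with the stated Lie algebra, and $H_1(A,\Z)=H^1(F,\Z)\cap\Lie A$. The kernel of $\Pic^0(Y)\to A$ has finitely many components, so this map is surjective on $H_1(-,\Q)$.
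\end{proof}

The next lemma extends period forms across the discriminant. The link between $H^1$ of the fibers and one-forms on the base is the one underlying Matsushita's isomorphism $R^1f_*\cO_X\simeq\Omega^1_B$ \cite{Mat05}; see also \cite{AR}.

\begin{lemma}\label{l:extension}
Let $\pi\colon U'\to B$ be a holomorphic map from a connected manifold, which identifies a dense open subset $U'^\circ$ with an open subset of $B^\circ$. Let $g\colon X'\to U'$ be a proper holomorphic map from a connected manifold, and let $\mu\colon X'\to X$ be a holomorphic map over $\pi$ which identifies $g$ with $f$ over $U'^\circ$. Let $e$ be a closed real one-form on $X'$, and define a flat section $\gamma$ over $U'^\circ$ by $[e]|_{X_b}=\gamma\ctr\omega$. Then the current
\[ g_*\bigl(e\wedge\mu^*(\sigma\wedge\omega^{n-1})\bigr) \]
is a holomorphic one-form on $U'$. On $U'^\circ$, it is a non-zero constant multiple of $\alpha_\gamma$.
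\end{lemma}

\begin{proof}
The form in parentheses is closed, with components of type $(n+1,n)$ and $(n+2,n-1)$. Since $g_*$ lowers types by $(n,n)$, the current is closed of type $(1,0)$. It is therefore $\bar\partial$-closed, hence holomorphic.

Let $b\in U'^\circ$ and $w\in T_bB$. Contracting $\sigma$ with local lifts of $w$ gives a holomorphic one-form $\phi_w$ on $X_b$, independent of the lifts, with $\phi_w(v_\alpha)=-\alpha(w)$. As $\sigma$ vanishes on $X_b$, the value of the fiber integral on $w$ is $\pm\int_{X_b}\phi_w\wedge e\wedge\omega^{n-1}$. To compute it, we may replace $e$ and $\omega$ by translation invariant forms in the same classes. By \eqref{e:contraction}, the result is $\pm\frac1n\alpha_\gamma(w)\int_{X_b}\omega^n$.
\end{proof}

\begin{proposition}\label{p:line}
Let $z\in B$. There are a coordinate ball $U$ centered at $z$ and a line $L\subset U$ through $z$, with $L\setminus\{z\}\subset B^\circ$, having the following property. Let $b\in L\setminus\{z\}$, let $T$ be the monodromy of $\Gamma_b$ around $z$ in $L$, and put $I=\ker(T-1)$. Then for every $\gamma\in I$, the class $\gamma\ctr\omega$ is the restriction of a class in $H^1(X_U,\Q)$.
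\end{proposition}

\begin{proof}
Choose coordinates $x_1,\dots,x_n$ at $z$ such that the $x_1$-axis is not in the tangent cone of a hypersurface containing $B\setminus B^\circ$. Choose the ball $U$ so small that $H^1(X_U,\Q)=H^1(X_z,\Q)$. Consider a chart of the blow-up of $z$,
\[ \pi\colon U'=\Delta\times W\longrightarrow U,\qquad(t,w_2,\dots,w_n)\longmapsto(t,tw_2,\dots,tw_n), \]
where $\Delta$ is a small disk and $W$ a small polydisk. It maps $\{t\ne0\}$ isomorphically onto an open subset of $B^\circ$. Let $X'$ be a projective resolution of the main component of $X\times_BU'$, which is an isomorphism over $\{t\neq0\}$. We get maps $g\colon X'\to U'$ and $\mu\colon X'\to X$.

Pick a regular value $w^0$ of $X'\to W$, and put $p=(0,w^0)$. Let $L$ be the line containing $\pi(\Delta\times\{w^0\})$. We may assume that $L\setminus\{z\}\subset B^\circ$, since $U$, $\Delta$ and $W$ are small. The preimage $X'_L$ of $\Delta\times\{w^0\}$ is smooth, and it is connected because the fibers of $g$ are. From now on, we shrink $U'$ around $p$ as needed.

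Let $\gamma\in I$. The local monodromy group of $g$ at $p$ is generated by $T$. By the local invariant cycle theorem \cite{BBD,Sai}, which says that rational classes invariant under this group extend to a neighborhood of $g^{-1}(p)$, there is a class $e\in H^1(X',\Q)$ restricting to $\gamma\ctr\omega$. We represent it by a closed real one-form. By Lemma~\ref{l:extension},
\[ \pi^*\alpha_\gamma=a\,dt+\sum_{j\ge2}a_j\,dw_j \]
with $a$ and the $a_j$ holomorphic on $U'$.

We claim that the $a_j$ are divisible by $t$. There is nothing to prove if $n=1$. Otherwise, let $\psi$ be a test form of type $(n-2,n-1)$ on $W$. For $s\neq0$, we have, up to a constant independent of $s$,
\[ \int_W\Bigl(\sum_ja_j(s,w)\,dw_j\Bigr)\wedge\psi=\int_{\{t\circ g=s\}}e\wedge\mu^*(\sigma\wedge\omega^{n-1})\wedge g^*\psi. \]
As $s\to0$, the divisors $\{t\circ g=s\}$ converge as currents to the divisor of $t\circ g$, by the Poincar\'e--Lelong formula. Each component of this divisor is mapped by $\mu$ into $X_z$, so $\mu^*\sigma$ vanishes on it. The limit of the right-hand side is therefore zero. As $\psi$ is arbitrary, the claim follows.

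Since $t\,dw_j=dx_j-w_j\,dx_1$, the coefficients of $\alpha_\gamma$ in the basis $dx_1,\dots,dx_n$ are holomorphic on $U'$. Restrict them to $w=w^0$ and regard them as functions of $x_1$. This gives a holomorphic one-form $\alpha$ near $z$ such that $\alpha=\alpha_\gamma$ in $T_b^*B$ for all $b\in L\setminus\{z\}$ close to $z$.

The $(0,1)$-form $v_\alpha\ctr\omega$ is $\bar\partial$-closed, so it defines a class $u\in H^1(\cO)$ on a neighborhood of $X_z$. On the fibers over $L\setminus\{z\}$, this class is the $(0,1)$-part of $\gamma\ctr\omega$. Thus $\mu^*u$ and $e$ define sections of $R^1g_*\cO_{X'_L}$ which agree on the punctured disk. For a projective map from a connected manifold onto a disk, the higher direct images of $\cO$ are locally free: they are dual to those of the relative dualizing sheaf, which are torsion-free \cite{Kol,Tak}. So the two sections agree on $\Delta$.

In particular, the image of $e$ in $H^1(g^{-1}(p),\cO)$ comes from $H^1(X_z,\cO)$. By Lemma~\ref{l:picard}, the restriction of $e$ to $g^{-1}(p)$ is the pullback of a class $e_0\in H^1(X_z,\Q)=H^1(X_U,\Q)$. Then $e=\mu^*e_0$ over a neighborhood of $p$. Hence $e_0$ restricts to $\gamma\ctr\omega$ on the fibers over $L\setminus\{z\}$.
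\end{proof}

\begin{corollary}\label{c:torus}
The lattice $I$ is fixed by $\pi_1(U\cap B^\circ,b)$. The torus $\T=(I\otimes\R)/I$ acts on $X_U$, preserving the fibers, and the orbit map at a point of $X_b$ induces the inclusion $I\subset\Gamma_b$ on first homology.
\end{corollary}

\begin{proof}
The first assertion is immediate from Proposition~\ref{p:line}. For $\gamma\in I\otimes\R$, the form $\alpha_\gamma$ extends to $U$ by Lemma~\ref{l:extension}, applied with $U'=U$ and $X'=X_U$. Let $\gamma$ act by the time-one flow of $v_{\alpha_\gamma}$. If $\gamma\in I$, this flow is the identity on the smooth fibers, hence on $X_U$. The last assertion is the definition of $\alpha_\gamma$.
\end{proof}

We now bound the rank of $\omega$ on $I$. This is the form in which we need $\delta$-regularity and the polarization by a Chern class of \cite{AF}. We give a direct proof, since we have not related $I$ to a group scheme.

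\begin{proposition}\label{p:rank}
Every stratum $S$ contains a point $z$ for which the alternating form $\omega$ has rank at least $2\dim S$ on $I\otimes\Q$.
\end{proposition}

\begin{proof}
After shrinking $B$ around a point of $S$, choose an irreducible component $Z$ of $f^{-1}(S)$ of dimension $n+\dim S$, and a projective resolution $\widetilde Z\to Z$. Take $z\in S$ general. Then $\widetilde Z\to S$ is a submersion over $z$, and a connected component $F_1$ of its fiber is a resolution of a component $C_1$ of $X_z$. Choose projective resolutions $F_a$ of the other components $C_a$. Let $h\colon F=\coprod F_a\to X_z$ be the natural map, and let $A\subset\Pic^0(F)$ be as in Lemma~\ref{l:picard}. It is an abelian variety.

We first show that $\omega$ has rank at least $2\dim A$ on $I\otimes\Q$. The fiber $X_b$ is homologous in $X_U$ to $\sum m_aC_a$, with $m_a>0$. Hence, for $e,e'\in H^1(X_U,\Q)=H^1(X_z,\Q)$,
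\begin{equation}\label{e:specialize}
\int_{X_b}e\,e'\,\omega^{n-1}=\sum_am_a\int_{F_a}h^*e\cdot h^*e'\cdot h^*\omega^{n-1}.
\end{equation}
The form $h^*\omega$ is semipositive, and positive on a dense open set. So the right-hand side comes from a polarization of the Hodge structure $H^1(F,\Q)$, which is non-degenerate on the Hodge substructure $h^*H^1(X_z,\Q)=H_1(A,\Q)$. The bilinear form \eqref{e:specialize} therefore has rank $2\dim A$. On the other hand, $e$ and $e'$ restrict on $X_b$ to $\gamma\ctr\omega$ and $\gamma'\ctr\omega$, with $\gamma,\gamma'\in I\otimes\Q$. By \eqref{e:contraction}, the left-hand side is a fixed non-zero multiple of $\omega(\gamma,\gamma')$. This gives the bound.

It remains to see that $\dim A\ge\dim S$. Let $\alpha$ be a one-form with constant coefficients near $z$. The class of $h^*(v_\alpha\ctr\omega)$ in $H^1(F,\cO)$ comes from $X_z$, so it lies in $\Lie A$. Let $w\in T_zS$. As $\sigma$ vanishes on $F_1$, contracting it with local lifts of $w$ to $\widetilde Z$ gives a well-defined holomorphic one-form $\phi_w$ on $F_1$. On the dense open subset where $F_1$ is identified with part of the smooth locus of $X_z$, the field $v_\alpha$ is tangent to $F_1$ and $\phi_w(v_\alpha)=-\alpha(w)$. By \eqref{e:contraction},
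\[ n\int_{F_1}\phi_w\wedge h^*(v_\alpha\ctr\omega)\wedge h^*\omega^{n-1}=-\alpha(w)\int_{C_1}\omega^n. \]
The left-hand side only depends on the Dolbeault class of $h^*(v_\alpha\ctr\omega)$. So this class is non-zero whenever $\alpha$ is non-zero on $T_zS$. The resulting linear map $T_z^*B\to\Lie A$ thus has rank at least $\dim S$.
\end{proof}

\section{Proof of the main theorem}\label{s:proof}

The following lemma transfers the bound of Proposition~\ref{p:rank} from $\omega$ to an arbitrary class, in any characteristic larger than $n$.

\begin{lemma}\label{l:lattice}
Let $\Gamma$ be a lattice of rank $2n$ and $T$ an automorphism with $(T^d-1)^2=0$ for some $d\ge1$. Put $I=\ker(T-1)$. Let $k$ be a field in which $n!\neq0$. Let $\omega$ and $\eta$ be $T$-invariant alternating forms on $\Gamma_\Q$ and $\Gamma_k$, respectively, with $\eta$ non-degenerate. Then
\[ \rk(\eta|_{I_k})\ge\rk(\omega|_{I_\Q}). \]
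\end{lemma}

\begin{proof}
We may assume that $\omega$ is non-zero on $I_\Q$. Then the lattice $\Gamma/I$ has rank at most $2n-2$. Let $\rho$ be the multiplicity of $1$ as an eigenvalue of $T$ on $\Gamma/I$, and let $\Gamma_1\subset\Gamma_\Q$ be the generalized eigenspace for $1$. The space $(T-1)\Gamma_1$ has dimension $\rho$. It is contained in $I_\Q$, because $(T-1)^2\Gamma_1=0$, and it is orthogonal to $I_\Q$, because $\omega$ is invariant. Hence
\begin{equation}\label{e:upper}
\rk(\omega|_{I_\Q})\le\rk I-\rho.
\end{equation}

The radical of $\eta|_{I_k}$ consists of $T$-invariant vectors of $I_k^\perp$, and $I_k^\perp$ is dual to $(\Gamma/I)_k$. So the dimension of the radical is at most that of the coinvariants of $T$ on $(\Gamma/I)_k$.

Filter $\Gamma/I$ by saturated $T$-stable sublattices with rationally irreducible quotients. Each quotient is an invertible module over a cyclotomic ring $\Z[\zeta_m]$, on which $T$ acts by $\zeta_m$. Its coinvariants are isomorphic to $\Z/\Phi_m(1)$, where $\Phi_m$ is the cyclotomic polynomial. After tensoring with $k$, they have dimension one if $m=1$ or if $m$ is a power of $\ell=\operatorname{char}k>0$, and they vanish otherwise. There are $\rho$ quotients with $m=1$. A quotient with $m=\ell^s>1$ has rank at least $\ell-1\ge n$, so there is at most one of these.

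The radical thus has dimension at most $\rho+1$. With \eqref{e:upper}, this gives $\rk(\eta|_{I_k})\ge\rk(\omega|_{I_\Q})-1$. Both ranks are even, which concludes the proof.
\end{proof}

We can now prove Theorem~\ref{t:main}, in a slightly more precise form.

\begin{theorem}\label{t:precise}
Let $f$ be a Lagrangian fibration of relative dimension $n$, let $k$ be a field, and let $\eta\in H^2(X,k)$. The following are equivalent:
\begin{enumerate}
\item $\int_{X_b}\eta^n\ne0$ for a smooth fiber $X_b$;
\item $\eta$ is $\delta$-regular;
\item $\eta$ satisfies relative hard Lefschetz.
\end{enumerate}
If they hold, then $K_k\simeq\bigoplus_iP_i(k)[-i]$.
\end{theorem}

\begin{proof}
Assume (1). The integral does not depend on $b\in B^\circ$, and it equals $n!$ times the Pfaffian of the alternating form $\eta|_{X_b}$ on $\Gamma_b\otimes k$. So $n!\ne0$ in $k$, and this form is non-degenerate. It is also monodromy invariant.

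Given a stratum $S$, choose $z\in S$ as in Proposition~\ref{p:rank}, and let $T$ and $I$ be as in Proposition~\ref{p:line}. By the monodromy theorem in degree one \cite[Theorem~6.1]{Sch}, we have $(T^d-1)^2=0$ for some $d\geq1$. For the torus $\T$ of Corollary~\ref{c:torus}, the form $\eta_\T$ is the restriction of $\eta|_{X_b}$ to $I_k$. By Lemma~\ref{l:lattice} and Proposition~\ref{p:rank},
\[ \rk\eta_\T\ge\rk(\omega|_{I_\Q})\ge2\dim S=2(n-\codim S). \]
This proves (2).

Theorem~\ref{t:regular} shows that (2) implies (3). Over $B^\circ$, the map $\eta^n\colon P_{-n}(k)\to P_n(k)$ is multiplication by $\int_{X_b}\eta^n$ on a constant sheaf of rank one, so (3) implies (1). The splitting follows from Deligne's criterion.
\end{proof}

\section{The integral setting}\label{s:integral}

We call a perverse sheaf \emph{torsion-free} if multiplication by every non-zero integer is a monomorphism. Intersection complexes over $\Z[1/N]$ are intermediate extensions for the usual middle perversity.

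\begin{theorem}\label{t:general}
Let $f\colon X\to B$ be as in Section~\ref{s:pairing}, and projective locally on $B$. Let $\eta\in H^2(X,\Z)$, and let $N\neq0$ be an integer such that $\eta$ is $\delta$-regular over $\F_\ell$ for all primes $\ell\nmid N$. Put $R=\Z[1/N]$. Then assertions \textup{(1)} and \textup{(2)} of Theorem~\ref{t:integral} hold for $f$. Moreover:
\begin{enumerate}
\item[\textup{(3)}] All summands of $K_\Q$ have dense support if and only if $q_S=0$ for every non-open stratum $S$. In this case, each $P_i(R)$ is the intermediate extension of its restriction to the open stratum.
\end{enumerate}
\end{theorem}

\begin{proof}
Fix a prime $\ell\nmid N$ and put $k=\F_\ell$. For a stratum $S$, apply Proposition~\ref{p:slice} over $\Z_{(\ell)}$, and put
\[ P_i'=\pH^i(K'),\qquad K'_F=K'\otimes^LF,\qquad P'_{i,F}=\pH^i(K'_F)\qquad(F=k,\ \Q). \]
By Theorem~\ref{t:regular} and Lemma~\ref{l:tensor}, the complex $K'_k$ is Lefschetz. By Proposition~\ref{p:point}, the perverse sheaf $P'_{i,k}$ has no subobject or quotient supported at $z$ when $i\ne0$. As this is a condition on stalks and costalks, it also holds in the category of perverse sheaves over $\Z_{(\ell)}$.

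\smallskip
(1) We show that the $P_i(\Z_{(\ell)})$ have no torsion along $S$, by induction on $\codim S$. As in the proof of Theorem~\ref{t:regular}, it is enough to show that the torsion subobject $Q_i$ of $P'_i$ vanishes, knowing that it is supported at $z$. There are exact sequences
\[ 0\longrightarrow P_i'/\ell\longrightarrow P'_{i,k}\longrightarrow\ker\bigl(\ell\colon Q_{i+1}\to Q_{i+1}\bigr)\longrightarrow0. \]
For $i\neq0$, the last term must vanish, so $Q_{i+1}=0$. Since $P'_1/Q_1$ is torsion-free, $Q_1/\ell$ injects into $P'_1/\ell$, hence into $P'_{1,k}$. Thus $Q_1/\ell=0$, and $Q_1=0$ as well.

Perverse cohomology commutes with localization of the coefficients. So the $P_i(R)$ are torsion-free, and
\begin{equation}\label{e:reduction}
P_i(R)\otimes^L\F_\ell=P_i(\F_\ell)\qquad\text{for all }\ell\nmid N.
\end{equation}
The cone of $\eta^i\colon P_{-i}(R)\to P_i(R)$ is constructible, and it vanishes modulo every such $\ell$ by Theorem~\ref{t:regular}. It is therefore zero. The splitting follows from Deligne's criterion.

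\smallskip
(2) We use the splitting criterion of \cite[Section~4.1]{dCM}. Over a field, a perverse sheaf $P$ is a direct sum of intersection complexes of local systems on the strata if and only if, for each stratum $i_S\colon S\to B$, the natural map
\begin{equation}\label{e:criterion}
\cH^{-\dim S}(i_S^!P)\longrightarrow\cH^{-\dim S}(i_S^*P)
\end{equation}
is an isomorphism. Its target is then the local system attached to $S$. Indeed, on an open set in which $S$ is closed, bijectivity of \eqref{e:criterion} splits off a summand supported on $S$ whose complement has no subobject or quotient supported on $S$. One concludes by induction on the strata.

By (1), the complex $K'_\Q$ is Lefschetz too, so Proposition~\ref{p:point} applies to $K'_F$ for both fields $F$. It shows that the stalk at $z$ of \eqref{e:criterion}, for $P=\bigoplus_iP_i(F)$, is the tensor product of $E_r$ with the map
\[ \psi_F\colon H^0(\iota^!P'_{0,F})\longrightarrow H^0(\iota^*P'_{0,F}). \]
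Choose a splitting $K'_F\simeq\bigoplus_iP'_{i,F}[-i]$. The map in Proposition~\ref{p:slice}(2) becomes the direct sum of the maps
\[ H^{-i}(\iota^!P'_{i,F})\longrightarrow H^{-i}(\iota^*P'_{i,F}). \]
The source vanishes for $i>0$, and the target for $i<0$. Hence the rank of $\psi_F$ is the rank of $q_S$ over $F$.

Next we compare dimensions. As $P'_i$ is torsion-free, we have $P'_{i,F}=P_i'\otimes^LF$, so
\[ \dim_kH^{-i}(\iota^*P'_{i,k})\ge\dim_\Q H^{-i}(\iota^*P'_{i,\Q}) \]
for all $i$. Summing over $i$ gives the dimension of $H^0(\iota^*K'_F)$ on each side. This is the number of components of $X_z$ if $\codim S\le n$, and zero otherwise, so it does not depend on $F$. All the inequalities are therefore equalities. The same argument applies to $\iota^!$. Thus the source and the target of $\psi_k$ have the same dimensions as those of $\psi_\Q$.

By the decomposition theorem over $\Q$, the map $\psi_\Q$ is an isomorphism. So the source and the target of $\psi_k$ both have dimension $\rk_\Q q_S$. It follows that $\psi_k$ is an isomorphism if and only if $\rk_kq_S=\rk_\Q q_S$.

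\smallskip
(3) By the above, $K_\Q$ has a summand with support $\overline S$ exactly when $q_S\neq0$. Suppose that $q_S=0$ for all non-open $S$. For such $S$ and all $\ell\nmid N$, the source and the target of $\psi_{\F_\ell}$ vanish. So $i_S^*P_i(\F_\ell)$ lies in degrees $<-\dim S$, and $i_S^!P_i(\F_\ell)$ in degrees $>-\dim S$. By \eqref{e:reduction} and the universal coefficient theorem, the same bounds hold for $P_i(R)$. They characterize the intermediate extension.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:integral} and Corollary~\ref{c:irreducible}]
By Theorem~\ref{t:precise}, the class $\eta$ is $\delta$-regular over $\F_\ell$ for all $\ell\nmid N$, so Theorem~\ref{t:general} applies. This proves Theorem~\ref{t:integral}. Since the smooth fibers are tori, it also proves \eqref{e:full} when all supports are dense.

Suppose that the fibers are irreducible, and let $S$ be a stratum of codimension $c>0$. A positive multiple of $[X_z]\in H_c^{2c}(Y,\Z)$ is the pullback of the class of $z$ in $H_c^{2c}(V,\Z)$, whose square is zero. So $q_S=0$, and Theorem~\ref{t:general}(3) applies.
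\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:hitchin}]
Let $m$ be the rank, and put $\epsilon=\deg D-2g+2>0$. We have $n>m$ and $\dim B=n+m\epsilon-1$. We use the following facts from \cite[Sections~4 and 6--9]{CL}.
\begin{itemize}
\item The variety $X$ is smooth, and $f$ is projective with connected fibers of pure dimension $n$.
\item The identity component $J$ of the relative Picard scheme of the spectral curves $\mathcal C\to B$ acts on $X$. Over smooth spectral curves, the fibers of $f$ are torsors under it.
\item If $Z$ is an irreducible family of integral spectral curves of degree $m'$ over $\Sigma$, its general member has geometric genus at least $\dim Z-m'\epsilon+1$. This is the Severi inequality.
\item All summands of $K_\Q$ have dense support.
\end{itemize}

Fix a vector bundle $G$ of rank $m$ on $\Sigma$ with $\chi(\mathcal E\otimes G)=0$ for the bundles $\mathcal E$ parametrized by $X$. The determinant line bundle on $X$ has fiber $\det R\Gamma(\Sigma,\mathcal E\otimes G)^{-1}$; the definition is the same when $D$ is canonical. Its class $\eta$ restricts to $m$ times the theta class on a smooth fiber. By Theorem~\ref{t:general}, it suffices to show that $\eta$ is $\delta$-regular over $\F_\ell$ for all $\ell>n$.

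Take the stratification to be algebraic, and let $z$ be a general point of a stratum $S$. Write the spectral curve as $\mathcal C_z=\sum_a\mu_aC_a$, where $C_a$ is integral, of degree $m_a$ over $\Sigma$ and of geometric genus $g_a$. We have $\sum\mu_am_a=m$. As $z$ moves in $S$, the curves $C_a$ sweep out families $Z_a$ with $\sum\dim Z_a\geq\dim S$. The Severi inequality gives
\[ \sum_ag_a\ge\dim S-m\epsilon+1=n-\codim S. \]

Choose a ball $U$ around $z$ with $H^1(\mathcal C_U,\Z)=H^1(\mathcal C_z,\Z)$. By the exponential sequence, the torus $\T=H^1(\mathcal C_U,\R)/H^1(\mathcal C_U,\Z)$ maps to the group of holomorphic sections of $J$ over $U$. It therefore acts on $X_U$. Computing $\eta_\T$ on a smooth fiber, and then specializing the fundamental class of the curve, we find
\[ \eta_\T(e,e')=\pm m\int_{\mathcal C_b}e\,e'=\pm m\sum_a\mu_a\int_{\widetilde C_a}e\,e', \]
where $\widetilde C_a$ is the normalization of $C_a$. The map $H^1(\mathcal C_z,\Z)\to\bigoplus_aH^1(\widetilde C_a,\Z)$ is surjective, and $\mu_a\le m<\ell$. Hence $\eta_\T$ has rank $2\sum g_a\ge2(n-\codim S)$ over $\F_\ell$, as required.
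\end{proof}

\end{document}
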